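\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\vo}{\mathbf 1}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\oc}{\overline{\chi}}
\newcommand{\tA}{\widetilde A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cum}{\operatorname{cum}_4}
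\newcommand{\dto}{\stackrel{d}{\rightarrow}}

\title{Fluctuations in Mean-Field Ising Models\\ with Arbitrarily Slowly Growing Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the average magnetization in ferromagnetic Ising models on approximately $d_N$-regular graphs with $N$ vertices and a spectral gap, when $d_N\to\infty$ at an arbitrary rate. Deb and Mukherjee showed that the Curie--Weiss limit laws hold in all parameter regimes once $d_N$ is somewhat larger than $\sqrt N$. We show that the limit laws persist for every diverging degree, and that only the centering and the critical temperature change. Away from the critical point, including the whole low temperature regime, we prove a central limit theorem, with Berry--Esseen bound $O(d_N^{-1/2})$ on regular graphs. Around a graph-dependent critical point, we prove that the whole critical window has the quartic Curie--Weiss profile. For regular graphs we compute both corrections to leading order from the spectrum. It follows that, except at high temperature and zero field, the condition $d_N\gg\sqrt N$ is necessary and sufficient for the uncorrected limit theorems on every such sequence of regular graphs.
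\end{abstract}

\section{Introduction}

Let $A_N$ be a symmetric $N\times N$ matrix with non-negative entries and zero diagonal. The Ising model with couplings $A_N$, inverse temperature $\beta>0$ and external field $B\in\R$ is the law
\begin{equation}\label{eq:model}
\P(\sigma)\propto\exp\Big(\frac\beta2\sigma^\top A_N\sigma+B\sum_{i=1}^N\sigma_i\Big),\qquad \sigma\in\{-1,1\}^N.
\end{equation}
The basic example is the adjacency matrix of a $d_N$-regular graph divided by $d_N$. We study the average magnetization $\os:=N^{-1}\sum_i\sigma_i$. On the complete graph (the Curie--Weiss model) its fluctuations are Gaussian except at $(\beta,B)=(1,0)$, where $N^{1/4}\os$ has a limiting density proportional to $e^{-x^4/12}$ (see \cite{EN}).

The starting point of this paper is the work of Deb and Mukherjee \cite{DM} on approximately regular matrices. For regular graphs, with a spectral gap if $B=0$ and $\beta\ge1$, they obtain the Curie--Weiss limits when $d_N\gg(N\log N)^{1/3}$ at high temperature and zero field, when $d_N\gg\sqrt N\log N$ at the critical point, and when $d_N\gg\sqrt N$ elsewhere. They conjecture that $d_N\to\infty$ suffices in the first case, and they announce an example with $d_N\asymp\sqrt N$ in which the other limits change. The high temperature results of Lee, Deb and Mukherjee \cite{LDM} allow general fields and spins, under a condition which for regular graphs again reads $d_N\gg\sqrt N$.

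Sparser graphs have been reached when the graph is random, by computing moments of partition functions. See \cite{KLS1,KLS2} for directed Erd\H os--R\'enyi graphs, and \cite{BCM} for graphon models at high temperature. The closest result at criticality is due to Prodromidis and Sly \cite{PS}, who prove quartic limit laws for random regular graphs and Erd\H os--R\'enyi graphs of fixed average degree. For tori of high dimension the critical magnetization is non-Gaussian, and a quartic law is conjectured \cite{LPS}. When $B\neq0$, asymptotic normality of the standardized magnetization is a well known consequence of the Lee--Yang theorem (see \cite{LPRS}).

Our main results (Theorems \ref{thm:off} and \ref{thm:crit}) remove the growth condition on the degree in every parameter regime, for arbitrary deterministic graphs. We assume nothing about girth, symmetry or the smallest eigenvalue. The substantial cases are low temperature and the critical window.

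\subsection{Main results}

We use the partition of the parameter space from \cite{DM}.

\begin{definition}
Put $\Theta_{11}:=\{\beta<1,B=0\}$, $\Theta_{12}:=\{B\ne0\}$, $\Theta_1:=\Theta_{11}\cup\Theta_{12}$ and $\Theta_2:=\{\beta>1,B=0\}$. Let $t$ be the solution of $t=\tanh(\beta t+B)$ which is zero in $\Theta_{11}$, has the sign of $B$ in $\Theta_{12}$, and is positive in $\Theta_2$. In these regimes $\kappa:=\beta(1-t^2)<1$. Let $Z_\tau\sim N(0,\tau)$, where $\tau:=(1-t^2)/(1-\kappa)$. For $\theta\in\R$, let $W_\theta$ have density proportional to $\exp(\theta x^2/2-x^4/12)$.
\end{definition}

Let $R_i$ be the row sums of $A_N$, let $\lambda_1\ge\dots\ge\lambda_N$ be its eigenvalues, and set
\[
\rho_N:=\max_i|R_i-1|,\qquad a_N:=\max_{i,j}A_N(i,j),\qquad \Delta_N:=\max_i\#\{j:A_N(i,j)>0\}.
\]
Our standing assumption is
\begin{equation}\label{eq:A}
\rho_N\to0,\qquad a_N\log(2\Delta_N)\to0.
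\end{equation}
It holds for every sequence of graphs whose degrees are uniformly $(1+o(1))d_N$ with $d_N\to\infty$. The spectral gap condition is
\begin{equation}\label{eq:gap}
\limsup_{N\to\infty}\lambda_2(A_N)<1.
\end{equation}
Some such condition is needed at low and critical temperature, by \cite[Example 1.1]{DM}.

Set $\P^*:=\P$ in $\Theta_1$ and $\P^*:=\P(\,\cdot\mid\os>0)$ in $\Theta_2$, and let $t_N:=\E^*\os$. We write $d_{KS}$ for the Kolmogorov--Smirnov distance, and $\lesssim$ for inequality up to a constant independent of $N$.

\begin{theorem}\label{thm:off}
Let $(\beta,B)\in\Theta_1\cup\Theta_2$. Assume \eqref{eq:A}, and in $\Theta_2$ assume also \eqref{eq:gap}.
\begin{enumerate}
\item[(a)] We have $t_N\to t$, and under $\P^*$,
\[
d_{KS}\big(\sqrt N(\os-t_N),Z_\tau\big)\lesssim\sqrt{a_N}+\rho_N .
\]
In $\Theta_{11}$ we have $t_N=0$, and the bound improves to $a_N+\rho_N+N^{-1/2}$.
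\item[(b)] If $\rho_N=0$, then
\[
t_N=t-\frac{\kappa^2t}{1-\kappa}\cdot\frac1N\sum_{i=1}^N\frac{\lambda_i^2}{1-\kappa\lambda_i}+O(a_N^{3/2}).
\]
\end{enumerate}
\end{theorem}

By symmetry, in $\Theta_2$ part (a) gives $\sqrt N(\os-t_N\operatorname{sgn}\os)\dto Z_\tau$ under $\P$. In $\Theta_{11}$ it proves the conjecture in \cite[Remark 1.2]{DM}.

At criticality it is the temperature that has to be recentered. Let $\beta_N^*$ be the value of $\beta$ at which $\E(N^{1/4}\os)^2=\E W_0^2$ when $B=0$. We will see that it exists and is unique for large $N$.

\begin{theorem}\label{thm:crit}
Assume \eqref{eq:A} and \eqref{eq:gap}. Then $\beta_N^*\to1$, and the following hold.
\begin{enumerate}
\item[(a)] If $\beta=\beta_N^*+(\theta+o(1))N^{-1/2}$ and $B=(\lambda+o(1))N^{-3/4}$ with $\theta,\lambda\in\R$, then $N^{1/4}\os$ converges in distribution, and with all moments, to the law with density proportional to
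\[
\exp\Big(\lambda x+\frac{\theta x^2}{2}-\frac{x^4}{12}\Big).
\]
\item[(b)] If $\rho_N=0$, then
\[
\beta_N^*=1+\Sigma_N+o\big(a_N+N^{-1/2}\big),\qquad\text{where}\quad \Sigma_N:=\frac1N\sum_{i=2}^N\frac{\lambda_i^2}{1-\lambda_i}.
\]
\end{enumerate}
\end{theorem}

For $d_N$-regular graphs satisfying \eqref{eq:gap} we have $\Sigma_N\asymp 1/d_N-1/N$. This leads to a complete description at the Curie--Weiss critical point.

\begin{corollary}\label{cor}
Let $A_N$ be the scaled adjacency matrix of a $d_N$-regular graph, with $d_N\to\infty$ and \eqref{eq:gap}. Let $(\beta,B)=(1,0)$.
\begin{enumerate}
\item[(a)] If $\sqrt N\,\Sigma_N\to\theta\in[0,\infty)$, then $N^{1/4}\os\dto W_{-\theta}$.
\item[(b)] If $d_N\ll\sqrt N$, then $\sqrt{N\Sigma_N}\,\os\dto N(0,1)$.
\end{enumerate}
In particular, $N^{1/4}\os\dto W_0$ if and only if $d_N\gg\sqrt N$.
\end{corollary}

\begin{remark}
For regular graphs these results contain all the limit laws in \cite[Theorems 1.1--1.4]{DM}. For general matrices the hypotheses are not nested. For instance, \cite[Theorems 1.1 and 1.2]{DM} allow a few row sums to stay away from $1$, whereas \eqref{eq:A} asks for uniform regularity but at no particular rate. Unlike \cite[Theorem 1.3]{DM}, Theorem \ref{thm:crit} gives no rate of convergence.
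\end{remark}

\subsection{Proof overview}

Write $S:=\sum_i\sigma_i$ and $m:=A_N\sigma$. For Theorem \ref{thm:off} we use the Glauber exchangeable pair, as in \cite{CS,DM}. On a regular graph, the error in the regression condition is comparable to $\sum_i(m_i-t)^2$. This has size $N/d_N$, which is the origin of the threshold $\sqrt N$ in \cite{DM}. Its mean only moves the centering, and we show that its variance is $O(N/d_N)$.

To do so we take two independent copies $\sigma,\sigma'$ and use the two-replica clusters of \cite{CMR}, which live on the set $\{\sigma\ne\sigma'\}$. Where the local fields are near $t$, these clusters branch at rate about $\kappa<1$. For slowly growing degree there are also many regions with atypical local fields. We control them by a Peierls-type estimate, which at low temperature comes from exploring Fortuin--Kasteleyn (FK) clusters.

For Theorem \ref{thm:crit} we do not use Stein's method. Put $X:=N^{-3/4}S$. We first show that $\sigma^\top A_N\sigma-S^2/N$ has variance $o(N)$ in the critical window. This uses the duplicated variables of \cite{Leb}. Consequently, lowering $\beta$ by $b/\sqrt N$ multiplies any subsequential limit law $\mu$ of $X$ by $e^{-bx^2/2}$.

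For large $b$ the model is weakly coupled, and we compute its response to a field with the sharp constant. Here we condition on the random current cluster of the ghost vertex, a device from \cite{AF,ABF}. The response determines the second logarithmic derivative of the density of $\mu*N(0,1/b)$, and letting $b\to\infty$ identifies $\mu$. The idea of recovering a limit law from its Gaussian tilts was suggested by Newman's classification theorem \cite{New76}, although we do not use that theorem.

\subsection{Examples}

\begin{enumerate}
\item[(a)] \textbf{Regular graphs.} Here $a_N=1/d_N$ and $\rho_N=0$. The bound in Theorem \ref{thm:off} is $d_N^{-1/2}$ in $\Theta_{12}\cup\Theta_2$, compared with $\sqrt N/d_N$ for the centering $t$ in \cite{DM}. In $\Theta_{11}$ it is $d_N^{-1}+N^{-1/2}$, compared with $(N\log N/d_N^3)^{1/2}+N^{-1/2}$. In $\Theta_{12}\cup\Theta_2$ we have $|t_N-t|\asymp1/d_N$, so the centering $t$ is correct exactly when $d_N\gg\sqrt N$.

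\item[(b)] \textbf{The line graph of $K_n$.} Here $N=\binom n2$. The adjacency eigenvalues are $2(n-2)$, $n-4$ and $-2$, with multiplicities $1$, $n-1$ and $N-n$. Hence
\[
\sqrt N(t-t_N)\to\frac{\kappa^2t}{\sqrt2(1-\kappa)(2-\kappa)},\qquad \sqrt N\,\Sigma_N\to\frac1{\sqrt2}.
\]
The limit at $(1,0)$ is therefore $W_{-1/\sqrt2}$. This confirms the phenomenon announced without proof in \cite[Example 1.3]{DM}, although our constants differ from the ones stated there.

\item[(c)] \textbf{Erd\H os--R\'enyi graphs.} If $Np_N\gg\log N$, then \eqref{eq:A} and \eqref{eq:gap} hold in probability, by Chernoff's bound and \cite{FO}. Part (a) of both theorems then applies conditionally on the graph. At low temperature, the results of \cite{DM} and \cite{KLS2}, which are centered at $t$, require $p_N\gg N^{-1/2}$ and $p_N\gg N^{-1/3}$ respectively.
\end{enumerate}

\section{Main technical lemmas}

From now on we drop the index $N$ from $A,a,\rho,\Delta$, and all inequalities are asserted for large $N$. We write $\|\cdot\|$ for the Euclidean norm. Inequalities between vectors or matrices, and products of vectors, are understood entrywise. Put
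\[
\phi(y):=\tanh(\beta y+B),\qquad\eta_i:=\sigma_i-\phi(m_i),\qquad \Pi:=\vo\vo^\top/N,\qquad A_\perp:=A-\Pi.
\]
By symmetry we take $B\ge0$. Under \eqref{eq:gap} we fix $\gamma\in(0,1)$ with $\limsup\lambda_2<1-\gamma$. Distances refer to the graph of non-zero entries of $A$. A ball of radius $r$ has at most $\Delta^{r+1}$ sites, and \eqref{eq:A} gives
\begin{equation}\label{eq:entropy}
\Delta^Ce^{-c/a}\le e^{-c/(2a)}\qquad\text{for any fixed }C,c>0.
\end{equation}

Given two configurations $\sigma,\sigma'$, let
\[
s:=(\sigma+\sigma')/2,\qquad q:=(\sigma-\sigma')/2,\qquad D:=\{x:q_x\ne0\}=\{x:s_x=0\}.
\]
We have $\sigma^\top A\sigma+\sigma'^\top A\sigma'=2s^\top As+2q^\top Aq$. So under $\P\otimes\P$, conditionally on $D$, the vectors $s$ and $q$ are independent, and $q$ is a zero-field Ising model on $D$ with couplings $2\beta A$.

Open each edge $xy$ with $q_x=q_y\neq0$ independently with probability $1-e^{-4\beta A_{xy}}$. The resulting components of $D$ are the \emph{disagreement clusters}. Let $\cC_x$ be the one containing $x$, with $\cC_x=\emptyset$ if $x\notin D$. Write $\sigma^\cC$ for $\sigma$ with the spins in $\cC$ reversed. In the first lemma, $\sigma$ and $\sigma'$ are independent with law $\P^*$.

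\begin{lemma}\label{lem:off}
Under the assumptions of Theorem \ref{thm:off}, the following hold for every fixed integer $p\ge1$.
\begin{enumerate}
\item[(a)] $\max_x\E^*|m_x-t|^p\lesssim(\sqrt a+\rho)^p$.
\item[(b)] $\max_x\E^*|\cC_x|^p\lesssim1$.
\item[(c)] If $\|F\|_\infty\lesssim N$, then $\Var^*F\le\frac12\E^*\sum_\cC\big(F(\sigma)-F(\sigma^\cC)\big)^2+O(e^{-cN})$, where the sum runs over the disagreement clusters.
\end{enumerate}
\end{lemma}

The other three lemmas concern $B=0$, and assume \eqref{eq:A} and \eqref{eq:gap}. Put
\[
G(x,y):=\E\sigma_x\sigma_y,\qquad\chi:=G\vo,\qquad\oc:=\frac1N\sum_x\chi_x,\qquad u:=\E X^2=\frac{\oc}{\sqrt N}.
\]
Call a sequence $\beta=\beta(N)$ \emph{admissible} if $\beta\to1$ and $u$ is bounded.

\begin{lemma}\label{lem:chi}
Let $\beta$ be admissible.
\begin{enumerate}
\item[(a)] For every fixed $p\ge2$ we have $N^{-1}\sum_x|\chi_x/\oc-1|^p\to0$.
\item[(b)] If $\rho=0$, then, with the constant in $O(\cdot)$ depending only on $\gamma$,
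\[
\frac{1+o(1)}{\oc}=1-\beta+\Sigma_N+O\Big(\frac{u+u^3}{\sqrt N}\Big)+o\big(a+N^{-1/2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:energy}
If $\beta$ is admissible, then $\Var(\sigma^\top A_\perp\sigma)=o(N)$.
\end{lemma}

\begin{lemma}\label{lem:field}
Let $\beta$ be admissible, fix $\lambda\in\R$, and let $V_N(\lambda)$ be the variance of $X$ in the field $\lambda N^{-3/4}$. Then, with $C$ depending only on $\gamma$,
\[
\lambda^2u^4-C(\lambda^2u^6+\lambda^4u^7)-o(1)\le u-V_N(\lambda)\le\lambda^2u^4+o(1).
\]
\end{lemma}

Lemma \ref{lem:off} is proved in Section \ref{sec:off}, and the other three in Section \ref{sec:crit}.

\section{Proof of main results}

We first collect the classical inequalities that we use. Write $\sigma_U:=\prod_{x\in U}\sigma_x$, and let $\cum$ denote the fourth cumulant.

\begin{prop}\label{prop:classical}
Consider any finite Ising model with non-negative pair couplings.
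\begin{enumerate}
\item[(a)] (Griffiths, FKG, GHS; see \cite{FV,Leb}.) In non-negative fields, $\E\sigma_U\ge0$ and $\Cov(\sigma_U,\sigma_V)\ge0$, so correlations increase with the couplings. Increasing functions are non-negatively correlated. Each $\Cov(\sigma_x,\sigma_y)$ is non-increasing in the fields.
\item[(b)] (Gaussian inequality \cite{New75a}.) In zero field, $\E\sigma_{x_1}\cdots\sigma_{x_{2k}}$ is at most the sum over pairings of the products of two-point functions. In particular $\E e^{w\cdot\sigma}\le e^{\E(w\cdot\sigma)^2/2}$ for $w\ge0$.
\item[(c)] (Tree bound \cite{Aiz}.) In zero field, $0\le-\cum(\sigma_{x_1},\dots,\sigma_{x_4})\le2\sum_y\prod_{j=1}^4\E\sigma_{x_j}\sigma_y$.
\item[(d)] (Lee--Yang; see \cite{New75b}.) In zero field, $0\le\frac{\lambda^2}2\E S^2-\log\E e^{\lambda S}\le\frac{\lambda^4}{24}|\cum(S)|$ for $\lambda\in\R$.
\end{enumerate}
\end{prop}

We also use \cite[Corollary 1.1]{DM}. Under \eqref{eq:A} and \eqref{eq:gap} it states that, for $(\beta,B)\in\Theta_2$ and every $\varepsilon>0$, there is $c>0$ with
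\begin{equation}\label{eq:LLN}
\P\big(\big||\os|-t\big|>\varepsilon\big)\le e^{-cN}.
\end{equation}
Hence $\P^*\le3\P$. Moreover, the single-site conditional laws of $\P^*$ and $\P$ agree outside an event of probability $O(e^{-cN})$. Since $a\gtrsim1/N$, errors of this size are negligible below.

\subsection{Proof of Theorem \ref{thm:off}}

(a) Since $N^{-1}\sum_im_i=\os+O(\rho)$, Lemma \ref{lem:off}(a) gives $t_N\to t$. Let $\nu=2$ in $\Theta_{11}$ and $\nu=1$ otherwise, so that
\[
|\phi'(y)-\kappa|+|\phi(y)^2-t^2|\lesssim|y-t|^\nu .
\]
Put $\varepsilon_N:=a^{\nu/2}+\rho$. It suffices to prove the bound $\varepsilon_N+N^{-1/2}$. Define
\[
F_1:=\sum_i\phi(m_i)-\kappa S=\sum_i\big(\phi(m_i)-\kappa m_i\big)+\kappa\sum_i(R_i-1)\sigma_i,\qquad F_2:=\sum_i\sigma_i\phi(m_i).
\]
Reversing the spins in $\cC$ changes $m_i$ by at most $2(A\vo_\cC)_i\le2a|\cC|$. Therefore
\[
|F_1(\sigma)-F_1(\sigma^\cC)|\lesssim\sum_{x\in\cC}L_x,\qquad L_x:=\sum_iA_{xi}|m_i-t|^\nu+(a|\cC_x|)^\nu+\rho .
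\]
Lemma \ref{lem:off} and the Cauchy--Schwarz inequality give
\[
\Var^*F_1\lesssim\sum_x\E^*\big[|\cC_x|L_x^2\big]+e^{-cN}\lesssim N\varepsilon_N^2.
\]
Both $S$ and $F_2$ change by $O(|\cC|)$ under the same operation, so their variances are $O(N)$. Also $\E^*F_2=\sum_i\E^*\phi(m_i)^2+O(e^{-cN})=N(t^2+O(\varepsilon_N))$.

We use \cite[Theorem 2.1]{SZ} in the following form. If $(Y,\widetilde Y)$ is exchangeable, $|Y-\widetilde Y|\le\delta$, and $\E[Y-\widetilde Y\mid Y]=\alpha(Y+T)$ with $\alpha\in(0,1)$, then
\[
d_{KS}(Y,N(0,1))\le\E\Big|1-\frac1{2\alpha}\E[(Y-\widetilde Y)^2\mid Y]\Big|+\E|T|+\delta\,\E|Y+T|.
\]
Take $Y=(S-\E^*S)/\sqrt{N\tau}$. Obtain $\widetilde S$ and $\widetilde Y$ by resampling a uniformly chosen spin from its conditional law under $\P^*$. Outside an exponentially unlikely event,
\[
\E^*[S-\widetilde S\mid\sigma]=\frac{(1-\kappa)S-F_1}N,\qquad \E^*[(S-\widetilde S)^2\mid\sigma]=2\Big(1-\frac{F_2}N\Big).
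\]
Let $\alpha=(1-\kappa)/N$. Since $\E^*(S-\widetilde S)=0$, we may center $S$ and $F_1$ in the first identity. This gives $\E^*|T|\lesssim(\Var^*F_1/N)^{1/2}+e^{-cN}\lesssim\varepsilon_N$. The first term of the bound is $O(\E^*|F_2/N-t^2|+e^{-cN})=O(\varepsilon_N+N^{-1/2})$, and the last is $O(N^{-1/2})$. This proves (a).

(b) Let $\rho=0$. Expanding $N^{-1}\sum_i\E^*\phi(m_i)$ around $t$ and using Lemma \ref{lem:off}(a), we get
\begin{equation}\label{eq:tN}
(1-\kappa)(t_N-t)=\frac{\phi''(t)}{2N}\E^*\|m-t\vo\|^2+O(a^{3/2}).
\end{equation}
Let $K:=(I-\kappa A)^{-1}A$, which has non-negative entries. The identity $m=A\phi(m)+A\eta$ gives $m-t\vo=K(\eta+e)$ with $|e_i|\lesssim(m_i-t)^2$. Hence $\E^*\|m-t\vo\|^2=\E^*\|K\eta\|^2+O(Na^{3/2})$.

We have $\E^*\eta_i^2=1-t^2+O(\sqrt a)$. For $j\ne i$ put $m_j^0:=m_j-A_{ij}\sigma_i$, so that
\[
\eta_j=\sigma_j-\phi(m_j^0)-A_{ij}\sigma_i\phi'(m_j^0)+O(A_{ij}^2).
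\]
Multiply by $\eta_i$ and average over $\sigma_i$. Up to exponentially small errors, this gives $\E^*\eta_i\eta_j=-A_{ij}\big(\kappa(1-t^2)+O(\sqrt a)\big)$. Since $\tr(K^2(I+A))\lesssim Na$, it follows that
\[
\E^*\|K\eta\|^2=(1-t^2)\tr\big(K^2(I-\kappa A)\big)+O(Na^{3/2}).
\]
Insert this in \eqref{eq:tN} and use $\frac12\phi''(t)(1-t^2)=-\kappa^2t$. \qed

\subsection{Proof of Theorem \ref{thm:crit}}

Let $B=0$. As a function of $\beta$, the quantity $u$ is analytic and non-decreasing. At $\beta=1-\varepsilon$ we have $u\to0$, because $\Var S\lesssim N$ there. At $\beta=1+\varepsilon$ we have $u\to\infty$ by \eqref{eq:LLN}. So for large $N$ each fixed positive value of $u$ is attained at a unique $\beta$, and this $\beta$ tends to $1$. This applies to $\beta_N^*$, and also to the point $\beta^0_N$ at which $u=1/2$.

Along admissible sequences, $X$ is uniformly sub-Gaussian by Proposition \ref{prop:classical}(b). Hence it is tight, and weak convergence implies convergence of moments and of exponential tilts. In particular, it suffices to prove (a) for $B=0$. For a probability measure $\mu$ and $b\ge0$, let $\mu_b$ be the probability measure proportional to $e^{-bx^2/2}\mu(dx)$.

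\emph{Step 1: lowering $\beta$.} Suppose that $\beta$ is admissible, $X\dto\mu$, and $0\le b_N\to b$. We claim that $X\dto\mu_b$ at inverse temperature $\beta-b_N/\sqrt N$.

The density of the new Gibbs measure with respect to the old one is proportional to $e^{-b_NY}$, where
\[
Y:=\frac{\sigma^\top A\sigma-\E\sigma^\top A\sigma}{2\sqrt N}=\frac{X^2-u}2+o_{L^2}(1)
\]
by Lemma \ref{lem:energy}. The function $z\mapsto\log\E e^{-zY}$ vanishes at $0$ together with its derivative. Its second derivative is the variance of $Y$ at $\beta-z/\sqrt N$. Every sequence $\beta-z_N/\sqrt N$ with $0\le z_N\le2b_N$ is admissible, so by Lemma \ref{lem:energy} these variances are uniformly bounded. Thus $\E e^{-2b_NY}\lesssim1$, and the claim follows by uniform integrability.

\emph{Step 2: the limit at $\beta_N^0$.} Let $\mu$ be a subsequential limit law of $X$ at $\beta_N^0$. Let $V_b(\lambda)$ be the variance of $\mu_b$ tilted by $e^{\lambda x}$, and put $u_b:=V_b(0)$. Step 1 and Lemma \ref{lem:field} give, for all $b\ge0$ and $\lambda\in\R$,
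\begin{equation}\label{eq:response}
\lambda^2u_b^4-C(\lambda^2u_b^6+\lambda^4u_b^7)\le u_b-V_b(\lambda)\le\lambda^2u_b^4.
\end{equation}
Letting $\lambda\to0$ in the upper bound gives $\cum(\mu_b)\ge-2u_b^4$. Also $\cum(\mu_b)\le0$ by Proposition \ref{prop:classical}(c). Now
\[
\frac{du_b}{db}=-\frac12\Var_{\mu_b}(x^2)=-u_b^2-\frac12\cum(\mu_b),\qquad\text{so}\qquad 1-u_b^2\le\frac d{db}\frac1{u_b}\le1.
\]
Since $u_b\le u_0=1/2$, we get $1/u_b\ge2+3b/4$. Hence $u_b^2$ is integrable, and $b-1/u_b$ converges to a finite limit $\theta_0$. In particular $bu_b\to1$.

Let $f_b$ be the density of $\mu*N(0,1/b)$. It is even and proportional to $e^{-bx^2/2}\int e^{bxy}\mu_b(dy)$. By \eqref{eq:response} with $\lambda=bx$,
\[
(\log f_b)''(x)=-b+b^2V_b(bx)=bu_b\Big(b-\frac1{u_b}\Big)-(bu_b)^4x^2+O\big(b^4u_b^6x^2+b^6u_b^7x^4\big).
\]
As $b\to\infty$, this converges locally uniformly to $\theta_0-x^2$. Therefore $f_b(x)/f_b(0)\to\exp(\theta_0x^2/2-x^4/12)$ locally uniformly. On the other hand, $f_b(x)\,dx$ converges weakly to $\mu$. Testing against continuous functions of compact support shows that $f_b(0)$ converges and that $\mu$ is the law of $W_{\theta_0}$.

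The map $\theta\mapsto\E W_\theta^2$ is strictly increasing, so $\theta_0$ is determined by $\E W_{\theta_0}^2=1/2$. Thus $X\dto W_{\theta_0}$ along the whole sequence.

\emph{Step 3: the whole window.} We claim that
\begin{equation}\label{eq:window}
X\dto W_{\theta_0+\theta}\quad\text{at }\beta_N^0+\theta_N/\sqrt N,\text{ whenever }\theta_N\to\theta .
\end{equation}
For $\theta_N\le0$ this is Step 1. Suppose that $\theta_N\ge0$ and that the sequence is admissible. By Step 1, any subsequential limit $\mu'$ has $\mu'_\theta$ equal to the law of $W_{\theta_0}$, which gives \eqref{eq:window}.

It remains to check admissibility. Suppose that $u\to\infty$ along a subsequence, and fix $M>\E W^2_{\theta_0+\theta}$. Choose $\theta'_N\in(0,\theta_N)$ at which $u=M$, and pass to a subsequence with $\theta_N'\to\theta'\le\theta$. The admissible case gives $M=\E W_{\theta_0+\theta'}^2$, a contradiction.

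By \eqref{eq:window} and monotonicity, $\sqrt N(\beta_N^*-\beta_N^0)\to-\theta_0$. This proves (a).

\emph{Step 4: the location of the window.} Let $\rho=0$ and $b>0$. At $\beta_N^*-b/\sqrt N$ we have $u\to w_b:=\E W_{-b}^2$. Integration by parts gives $1=bw_b+\frac13\E W_{-b}^4$, and the Gaussian inequality gives $\E W_{-b}^4\le3w_b^2$. Hence $0\le1/w_b-b\le w_b\le1/b$. For $b\geq 1$, Lemma \ref{lem:chi}(b) now yields
\[
|\beta_N^*-1-\Sigma_N|\le\frac{C}{b\sqrt N}+o\big(a+N^{-1/2}\big),
\]
with $C$ independent of $b$. Since $b$ is arbitrary, (b) follows. \qed

\subsection{Proof of Corollary \ref{cor}}

In case (a) we have $a=1/d_N\lesssim N^{-1/2}$. Hence $\sqrt N(\beta_N^*-1)\to\theta$, and Theorem \ref{thm:crit}(a) applies.

In case (b) we have $\Sigma_N\asymp a\gg N^{-1/2}$. Hence $\beta_N^*>1$, so $\beta=1$ is admissible. Lemma \ref{lem:chi}(b) gives $\oc\,\Sigma_N\to1$, and in particular $u\to0$. By the tree bound and Lemma \ref{lem:chi}(a),
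\[
\frac{|\cum(S)|}{(\E S^2)^2}\le\frac{2\sum_x\chi_x^4}{N^2\oc^2}\lesssim u^2\to0.
\]
Proposition \ref{prop:classical}(d) then gives $S/\sqrt{N\oc}\dto N(0,1)$. The last assertion of the corollary follows by passing to subsequences. \qed

\section{Proof of Lemma \ref{lem:off}}\label{sec:off}

The next two lemmas are used here and in Section \ref{sec:crit}. They are proved in Section \ref{sec:supp}.

\begin{lemma}\label{lem:local}
Assume \eqref{eq:A}. Either let $(\beta,B)\in\Theta_1\cup\Theta_2$, or let $B=t=0$ and $\beta\to1$.
\begin{enumerate}
\item[(a)] If $w\in\R^N$ is supported in $U$, then $\P(|w\cdot\eta|>y\mid\sigma|_{U^c})\le2e^{-cy^2/\|w\|^2}$ for all $y>0$.
\item[(b)] Given $\varepsilon,c_0>0$, there are $r\in\mathbb N$ and $\varepsilon'>0$ with the following property. Suppose that every $z$ within distance $r$ of $x$ satisfies $|(A\eta)_z|\le\varepsilon'$ and, if $t>0$, also $m_z\ge c_0$. Then $|m_x-t|\le\varepsilon$.
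\end{enumerate}
\end{lemma}

Let $\tA:=(A+\operatorname{diag}(1+\rho-R_i))/(1+\rho)$. This matrix is symmetric and stochastic, and $A-\tA$ has norm $O(\rho)$ on every $\ell^p$.

\begin{lemma}\label{lem:matrix}
Assume \eqref{eq:A} and \eqref{eq:gap}, and fix $p\in[2,\infty)$. There is $C=C(\gamma,p)$ such that:
\begin{enumerate}
\item[(a)] $\|f-\Pi f\|_p\le C\|(I-\tA)f\|_p$ for all $f$.
\item[(b)] If $\beta\to1$ and $0\le g\le f+\beta Ag$, then $\|g\|_p\le C(\|f\|_p+N^{1/p-1}\|g\|_1)$.
\item[(c)] $\|Af\|^2\le(1-\gamma/4)\|f\|^2+3\|f\|_1^2/N$ for all $f\ge0$.
\end{enumerate}
\end{lemma}

We first show that the local fields are rarely small when $t>0$. For this we use the FK representation of a single configuration (see \cite{Gri}). Given $\sigma\sim\P$, open each edge $xy$ with $\sigma_x=\sigma_y$ independently with probability $1-e^{-2\beta A_{xy}}$. Given the open edges, the clusters have independent signs, and a cluster $Q$ is negative with probability $(1+e^{2B|Q|})^{-1}$. When $B=0$, each edge $xy$ is open with probability at least $\tanh(\beta A_{xy})$, conditionally on the states of any other edges. Let $Q(V)$ be the union of the FK clusters meeting $V$.

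\begin{lemma}\label{lem:FK}
Let $(\beta,B)\in\Theta_2$, and assume \eqref{eq:A} and \eqref{eq:gap}. There are $c,\varepsilon_0>0$ such that $\P(|Q(V)|=k)\le2e^{-ck}$ for all sets $V$ and all $1\le k\le\varepsilon_0N$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ such that $b:=1+\delta$ satisfies $b^2<\beta$ and $b^3(1-\gamma/4)\le1$. Then $\tanh(\beta A_{xy})\ge b^2A_{xy}$.

Explore $Q=Q(V)$ as follows, starting with $V$ discovered. At step $n$ take the first discovered site $x_n$ not yet processed. For each site $y$ in turn, draw a fresh uniform variable $U_{n,y}$. If $y$ is undiscovered, declare $x_ny$ open, and $y$ discovered, when $U_{n,y}$ is at most the conditional probability that this edge is open. The process stops after $|Q|$ steps.

Put $f^n:=\min(b^2A\vo_{\{x_1,\dots,x_n\}},\delta)$. \emph{Mark} $y$ at step $n$ if
\[
U_{n,y}<\pi_{n,y}:=(f^n_y-f_y^{n-1})\,\vo\{y\text{ is not yet marked}\}.
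\]
Since $\pi_{n,y}\le b^2A_{x_ny}$, every marked site belongs to $Q$. At the end, let $z$ be the indicator of the marked set, and put
\[
f:=\min(b^2A\vo_Q,\delta),\qquad\Lambda_y:=\sum_n\pi_{n,y},\qquad M:=z-\Lambda.
\]

\emph{Stopping early forces $M$ to be large.} We have $f-\delta z\le\Lambda\le f$, and so $0\le f+M\le b\vo_Q$. Hence $v:=A(f+M)$ satisfies $f\ge\min(bv,\delta)$. The function $y\mapsto y-y^2/(2\delta)$ increases on $[0,\delta]$ and is maximal at $\delta$. Its value at $f_x$ is therefore at least its value at $bv_x$. Summing over $x$ gives
\[
\|f\|_1-\frac{\|f\|^2}{2\delta}\ge b(1-\rho)\|f\|_1+b\,R\cdot M-\frac{b^2\|v\|^2}{2\delta}.
\]
Now use $\|v\|^2\le b\|Af\|^2+(1+1/\delta)\|AM\|^2$ and Lemma \ref{lem:matrix}(c). By the choice of $b$ the terms in $\|f\|^2$ can be dropped, which leaves
\[
\big(b(1-\rho)-1\big)\|f\|_1\le-b\,R\cdot M+C\|AM\|^2+C\|f\|_1^2/N.
\]
On $\{|Q|=k\}$ we have $\|f\|_1\asymp k$. So there are $\varepsilon_0,c_1>0$ such that, for $k\le\varepsilon_0N$, this event implies
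\begin{equation}\label{eq:alternative}
-R\cdot M\ge c_1k\qquad\text{or}\qquad\|AM\|^2\ge c_1k.
\end{equation}

\emph{Both alternatives are unlikely.} We use a self-normalized martingale bound and Gaussian mixing, in the manner of \cite{BT,PKL}. The elementary inequality $e^{y-y^2/2}\le1+y+y^2/2$ gives $\E\exp(y(\xi-\pi)-y^2(\xi+\pi)/2)\le1$ for $\xi\sim\text{Bernoulli}(\pi)$. Applying this to the successive marks gives
\begin{equation}\label{eq:super}
\E\exp\Big(w\cdot M-\frac12\sum_yw_y^2(z_y+\Lambda_y)\Big)\le1\qquad\text{for all }w\in\R^N.
\end{equation}
On $\{|Q|=k\}$ we have $\sum_y(z_y+\Lambda_y)\lesssim k$. Taking $w$ to be a small negative multiple of $R$ bounds the probability of the first alternative in \eqref{eq:alternative} by $e^{-ck}$.

Next take $w=AZ$, with $Z$ a standard Gaussian vector, and integrate \eqref{eq:super} over $Z$. With $H:=A\operatorname{diag}(z+\Lambda)A$, we obtain
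\[
\E\Big[\det(I+H)^{-1/2}\exp\Big(\frac12(AM)^\top(I+H)^{-1}AM\Big)\Big]\le1.
\]
Here $H$ has bounded operator norm, and $\det(I+H)\le e^{\tr H}\le e^{Cak}$ on $\{|Q|=k\}$. As $a\to0$, the second alternative also has probability at most $e^{-ck}$.
\end{proof}

\begin{lemma}\label{lem:laplace}
Under the assumptions of Theorem \ref{thm:off}, suppose that $t>0$, and put $n:=(\vo-\sigma)/2$. There are $p_0<1/2$ and $c_2>0$ such that $\E^*e^{w\cdot n}\lesssim e^{p_0\|w\|_1}$, uniformly over $w\in[0,c_2]^N$.
\end{lemma}

\begin{proof}
Write $w(Q):=\sum_{x\in Q}w_x$. Since $e^y\le1+ye^y$,
\begin{equation}\label{eq:expand}
e^{w\cdot n}\le\prod_{Q\text{ negative}}\big(1+w(Q)e^{c_2|Q|}\big)=\sum_V\Big(\prod_{x\in V}w_x\Big)e^{c_2|Q(V)|}\vo_{\Omega_V},
\end{equation}
where $\Omega_V$ is the event that the sites of $V$ lie in distinct negative FK clusters.

If $B>0$, then a cluster $Q$ is negative with conditional probability at most $\frac12e^{-B|Q|}$. The product in \eqref{eq:expand} gives the claim with $c_2=B/2$ and $p_0=\frac12e^{-B/2}$.

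In $\Theta_2$, take $c,\varepsilon_0$ from Lemma \ref{lem:FK}, and let $c_2\le c/2$. Then
\[
\E\big[e^{c_2|Q(V)|};\,\Omega_V,\ |Q(V)|\le\varepsilon_0N\big]\le2^{-|V|}\sum_{k\ge|V|}2e^{-ck/2}\lesssim p_0^{|V|},\qquad p_0:=\tfrac12e^{-c/2}.
\]
These terms contribute $O(e^{p_0\|w\|_1})$ in total.

For the remaining terms, note that reversing the spins in $Q(V)$ preserves the joint law of spins and edges. On $\Omega_V\cap\{|Q(V)|>\varepsilon_0N\}$ it increases $\os$ by more than $2\varepsilon_0$. By \eqref{eq:LLN},
\[
\P\big(\os>0,\ \Omega_V,\ |Q(V)|>\varepsilon_0N\big)\le\P(0<\os<t-\varepsilon_0)+\P(\os>t+\varepsilon_0)\le e^{-c'N}.
\]
So these terms contribute $O(e^{2c_2N-c'N})$ in total, which is bounded when $c_2\le c'/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:off}]
We begin with a Peierls-type estimate. Call a set $\ell$-\emph{separated} if its sites are at pairwise distance at least $\ell$. We claim that for every $\varepsilon>0$ there are $\ell$ and $c>0$ such that
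\begin{equation}\label{eq:peierls}
\P^*\big(|m_x-t|>\varepsilon\text{ for all }x\in H\big)\le e^{-c|H|/a}\qquad\text{for every $\ell$-separated }H.
\end{equation}
If $t>0$, set $c_0:=(1-2p_0)/4$. Take $r,\varepsilon'$ from Lemma \ref{lem:local}(b), and let $\ell:=2r+3$. On the event in \eqref{eq:peierls}, each $x\in H$ has a witness $z$ within distance $r$, of one of three types:
\[
(A\eta)_z>\varepsilon',\qquad (A\eta)_z<-\varepsilon',\qquad\text{or (only if $t>0$)}\quad m_z<c_0.
\]
So there is a set $Z$ of at least $|H|/3$ witnesses of the same type. These have disjoint neighborhoods, which gives $\|A\vo_Z\|_\infty\le a$ and $\|A\vo_Z\|^2\le2a|Z|$.

Fix $Z$. For the first two types, Lemma \ref{lem:local}(a) with $w=A\vo_Z$ bounds the probability by $Ce^{-c|Z|/a}$. For the third type, $(An)_z=(R_z-m_z)/2\ge p_0+c_0$ for $z\in Z$. Lemma \ref{lem:laplace} with $w=(c_2/a)A\vo_Z$ and Markov's inequality give the same bound. There are at most $(2\Delta^{r+1})^{|H|}$ choices of $Z$, so \eqref{eq:peierls} follows from \eqref{eq:entropy}.

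(a) Choose $\varepsilon$ so that $\phi'\le\kappa'<1$ on $[t-\varepsilon,t+\varepsilon]$. Then
\[
|m_x-t|\le|(A\eta)_x|+\rho+\sum_yA_{xy}\big(\kappa'|m_y-t|+2\cdot\vo\{|m_y-t|>\varepsilon\}\big).
\]
Take $L^p(\P^*)$ norms and maximize over $x$. The first term is $O(\sqrt a)$ by Lemma \ref{lem:local}(a). The indicators have norm at most $e^{-c/(pa)}$ by \eqref{eq:peierls}. Since $\kappa'(1+\rho)$ stays below $1$, the claim follows.

(b) By exchanging $\sigma$ and $\sigma'$, it suffices to work on the event $q_x=-1$. Write $m':=A\sigma'$. Call a site $y$ \emph{good} if both $m_y$ and $m_y'$ are within $\varepsilon$ of $t$, and \emph{bad} otherwise.

Fix a set $U$ and condition on $\sigma|_{U^c}$. Suppose that $m\ge t-\varepsilon$ on $U$ when $\sigma\equiv-1$ on $U$. Then the same is true for every value of $\sigma|_U$, so each spin in $U$ is negative with conditional probability at most $(1-\phi(t-\varepsilon))/2$. The symmetric argument applies to $\sigma'$. Since $\P^*\le3\P$, we get
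\[
\P^*(\text{all sites of $U$ are good and have }q=-1)\le9\pi_0^{|U|},\qquad \pi_0:=\tfrac14(1-\phi(t-\varepsilon))(1+\phi(t+\varepsilon)).
\]
As $\varepsilon\to0$ we have $4\beta\pi_0\to\kappa<1$. Fix $\varepsilon,\delta>0$ such that $\pi_1:=\pi_0^{1-\delta}$ satisfies $4\beta\pi_1<1$. By \eqref{eq:peierls} and independence, an $\ell$-separated set $H$ is entirely bad with probability at most $(2e^{-c/a})^{|H|}$. The weighted geometric mean of the two bounds gives
\begin{equation}\label{eq:joint}
\P^*(\text{$U$ is good, $q=-1$ on $U$, $H$ is bad})\le9\pi_1^{|U|}\vartheta^{|H|},\qquad\vartheta:=(2e^{-c/a})^\delta.
\end{equation}

Choose a maximal $\ell$-separated set of bad sites, and call its elements \emph{hubs}. Map each bad site to a hub at distance less than $\ell$, and each good site to itself. The image of $\cC_x$ and its open edges is a connected graph, whose vertices are hubs or good sites with $q=-1$. An edge between two good vertices is an open edge. Any other edge joins sites within distance $2\ell$. A hub has at most $L:=\Delta^{2\ell+1}$ preimages. Therefore
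\[
|\cC_x|^p\le\sum_{v_1,\dots,v_p}L^{\#\{1\le j\le p:\ v_j\text{ is a hub}\}},
\]
where the sum is over vertices of the image graph.

Let $v_0$ be the image of $x$. For each term, the image graph contains a tree through $v_0,\dots,v_p$ whose leaves are among these vertices. Such a tree has degrees at most $p+1$. Regard its vertices as elements of $\{1,\dots,N\}\times\{\text{good},\text{hub}\}$. Define a symmetric kernel on this set by
\[
K(y,z):=\begin{cases}4\beta\pi_1A_{yz}&\text{if both vertices are good},\\ \vartheta^{1/(2p+2)}\,\vo\{\operatorname{dist}(y,z)\le2\ell\}&\text{otherwise}.\end{cases}
\]
By \eqref{eq:entropy}, the row sums of $K$ are at most some $\kappa''<1$, and $\vartheta^{1/2}L^{p+1}\le1$.

In a given tree, the number of edges between good vertices is at most the number of good vertices. Each such edge $yz$ is open with conditional probability at most $4\beta A_{yz}$. The number of other edges is at most $p+1$ times the number of hubs. So by \eqref{eq:joint} the tree occurs with probability at most
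\[
9\,L^{-\#\{0\le j\le p:\ v_j\text{ is a hub}\}}\prod_{\text{edges }yz}K(y,z).
\]

We finish with the tree-graph counting of \cite{AN}. Each tree splits into $2p-1$ paths, possibly of length zero, arranged according to one of $O_p(1)$ binary skeletons. For a fixed root $v_0$, the sum of $\prod K$ over all trees and all $v_1,\dots,v_p$ is therefore $O_p((1-\kappa'')^{-(2p-1)})$. The root is either the good vertex $x$ or one of at most $L$ hubs, and in the second case we have a spare factor $L^{-1}$. This proves (b).

(c) We have $\Var^*F=\frac12\E^*\Phi^2$, where $\Phi:=F(\sigma)-F(\sigma')$. In $\Theta_2$, replace the conditioning event $\{S>0,S'>0\}$ by $\{S+S'>tN\}$. By \eqref{eq:LLN}, this changes both sides of the claim by $O(e^{-cN})$. The new event depends only on $s$.

Now condition on $s$ and on the open edges. By the FK representation of $q$, the disagreement clusters have independent uniform signs. The function $\Phi=F(s+q)-F(s-q)$ is odd in these signs, so it has conditional mean zero. The Poincar\'e inequality on the discrete cube and the symmetry between $\sigma$ and $\sigma'$ give
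\[
\E\Phi^2\le\frac14\E\sum_\cC\big(\Phi(\sigma,\sigma')-\Phi(\sigma^\cC,\sigma'^\cC)\big)^2\le\E\sum_\cC\big(F(\sigma)-F(\sigma^\cC)\big)^2.\qedhere
\]
\end{proof}

\section{Proofs of Lemmas \ref{lem:chi}, \ref{lem:energy} and \ref{lem:field}}\label{sec:crit}

The next lemma lists standard consequences of Proposition \ref{prop:classical} and of the switching lemma. We include a proof in Section \ref{sec:supp}.

\begin{lemma}\label{lem:corr}
Consider a zero-field Ising model with weight $\exp(\frac12\sigma^\top J\sigma)$, where $J\ge0$ is symmetric with zero diagonal, and with two-point function $G$. Let $G^U$ be the two-point function after deleting the sites of $U$, extended by zero.
\begin{enumerate}
\item[(a)] Put $\ell:=J\sigma$. Then $G=I+JG-\cE$, where
\[
\cE(x,y):=\vo_{x=y}\E\tanh^2\ell_x+\E[(\ell_x-\tanh\ell_x)\sigma_y]
\]
satisfies $0\le\cE(x,y)\le\E[\ell_x^2]\,(I+JG)(x,y)$.
\item[(b)] $0\le G(x,y)-G^U(x,y)\le\sum_{z\in U}G(x,z)G(z,y)$.
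\item[(c)] If $x\in U$ and $y\notin U$, then $G(x,y)\le\sum_{z\in U}(JG^U)(z,y)$.
\item[(d)] Add a constant field $h\ge0$, and put $M_x:=\E_h\sigma_x$. There is a random set of sites $\cK$ such that $\Cov_h(\sigma_x,\sigma_y)=\E G^{\cK}(x,y)$ and
\[
\P(x\in\cK)=M_x^2,\qquad\P(x,y\in\cK)\le M_x^2M_y^2+2M_xM_yG(x,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
Write $|f|_p:=N^{-1/p}\|f\|_p$, and let a bar denote the average of a vector. Put
\[
\Gamma:=AG,\qquad\psi:=\chi+A\chi,\qquad v_x:=\E m_x^2=(\Gamma A)(x,x).
\]

(a) Lemma \ref{lem:corr}(a) gives $G\le I+\beta AG$. So $\chi\le\vo+\beta A\chi$, and Lemma \ref{lem:matrix}(b) gives $|\psi|_p\lesssim\oc$ for every fixed $p$. Likewise, both the $x$th row and the $x$th column of $\Gamma$ satisfy $0\le g\le A\vo_{\{x\}}+\beta Ag$ and $\|g\|_1\le2\psi_x$. Hence
\begin{equation}\label{eq:rows}
\|\Gamma(x,\cdot)\|_p+\|\Gamma(\cdot,x)\|_p\le C(\gamma,p)\big(a^{1-1/p}+N^{1/p-1}\psi_x\big).
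\end{equation}
By H\"older's inequality, $v_x\le\|\Gamma(x,\cdot)\|_4\|A(\cdot,x)\|_{4/3}\lesssim a+a^{1/4}N^{-3/4}\psi_x$. Since $\oc\lesssim\sqrt N$,
\begin{equation}\label{eq:v}
|v|_p\lesssim\omega:=a+(a/N)^{1/4}\to0.
\end{equation}
Put $e:=\cE\vo$, so that
\begin{equation}\label{eq:SD}
(I-\beta A)\chi=\vo-e,\qquad0\le e_x\lesssim v_x\psi_x.
\end{equation}
Then $(I-\tA)\chi=(I-\Pi)\big((\beta A-\tA)\chi-e\big)$, whose $|\cdot|_p$ norm is $o(\oc)$. Lemma \ref{lem:matrix}(a) gives (a).

(b) Now $A_\perp\Pi=0$, and $(I-\beta A_\perp)^{-1}$ has bounded operator norm. Projecting \eqref{eq:SD} onto $\vo^\perp$ gives the sharper estimate
\begin{equation}\label{eq:sharp}
|\chi-\oc\vo|_2\lesssim\omega\oc.
\end{equation}
Let $r(y):=y-\tanh y$. Both $y^3/3-r(y)$ and $r(y)-y^3/3+y^5/5$ are increasing. By FKG,
\[
0\le\tfrac13\beta^3\E[m_x^3S]-\E[r(\beta m_x)S]\le\tfrac15\beta^5\E[m_x^5S].
\]
Apply the Gaussian inequality to $\E[m_x^5S]$ and the tree bound to $\E[m_x^3S]$. This gives
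\[
\big|e_x-\beta^3v_x(A\chi)_x\big|\le C\Big(v_x+v_x^2\psi_x+\sum_y\Gamma(x,y)^3\chi_y\Big).
\]
Average over $x$, and use \eqref{eq:rows} with $p=3$, \eqref{eq:v} and \eqref{eq:sharp}. Since $(1-\beta)\oc=1-\bar e$, we obtain
\begin{equation}\label{eq:mass}
\frac{1+O(\omega)}{\oc}=1-\beta+\beta^3\bar v+O(\omega^2)+O\Big(\frac{u^3}{\sqrt N}\Big),
\end{equation}
where the last constant depends only on $\gamma$.

It remains to compute $\bar v$. Let $K:=A_\perp^2(I-\beta A_\perp)^{-1}$, so that $K(I-\beta A)=A_\perp^2$. Since $A^2=\Pi+A_\perp^2$,
\[
N\bar v=\tr(A^2G)=\oc+\tr K-\tr(K\cE).
\]
Here $\tr K=N\Sigma_N+o(Na)$ and $\|K\|_F^2\lesssim Na$. By \eqref{eq:rows},
\[
\|\cE\|_F^2\lesssim\sum_xv_x^2(1+\psi_x^2/N)\lesssim N\omega^2.
\]
Thus $\bar v=\Sigma_N+u/\sqrt N+o(a)+O(\omega\sqrt a)$. Both $\omega^2$ and $\omega\sqrt a$ are $o(a+N^{-1/2})$, and $\Sigma_N\lesssim a$. So (b) follows from \eqref{eq:mass}.
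\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Take independent copies $\sigma,\sigma'$. Let $G_D:=\E[qq^\top\mid D]$ be the two-point function of the model on $D$ with couplings $2\beta A$. Since $B=0$, we have $\E[ss^\top\mid D]=G_{D^c}$, and $D^c$ has the same law as $D$. Hence
\begin{equation}\label{eq:dup}
\Var(\sigma^\top A_\perp\sigma)=8\,\E(s^\top A_\perp q)^2=8\,\E\tr(A_\perp G_DA_\perp G_{D^c})\le8\,\E\|A_\perp G_D\|_F^2.
\end{equation}
Fix a deterministic vector $f\ge0$, and put
\[
g:=G_Df,\qquad w:=Ag,\qquad\cG:=\|f\|^2+\E\|g\|^2.
\]
We claim that, uniformly in $f$,
\begin{equation}\label{eq:claim}
\E\|A_\perp g\|^2\lesssim\|Af\|^2+o(\cG),\qquad\cG\lesssim\|f\|^2+\E\|\Pi g\|^2.
\end{equation}

The claim implies the lemma, as follows. For $f=\vo$ we have
\[
\E\|\Pi g\|^2\le N^{-1}\E\Big(\sum_xq_x\Big)^4\le N^{-1}\E S^4\lesssim N^2.
\]
So the second bound in \eqref{eq:claim} gives $\E\|G_D\vo\|^2\lesssim N^2$. For $f=\vo_{\{y\}}$ we have $\|Af\|^2\lesssim a$ and $\|\Pi g\|^2=(G_D\vo)_y^2/N$. Summing \eqref{eq:claim} over $y$ then gives $\E\|A_\perp G_D\|_F^2\lesssim Na+o(N)$, and \eqref{eq:dup} finishes the proof.

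We prove \eqref{eq:claim} in three steps. Let $\zeta_x\le4$ be the maximum of $|m_y|+|m_y'|$ over the sites $y$ within distance $2$ of $x$.

\emph{Step 1: sites with large local fields carry little weight.} We show that
\begin{equation}\label{eq:weighted}
\sum_x\E\big[\zeta_x(f_x+w_x)^2\big]=o(\cG).
\end{equation}
Fix $\varepsilon>0$, take $r$ from Lemma \ref{lem:local}(b), and let $U$ be the ball of radius $r+3$ around $x$. By both parts of Lemma \ref{lem:local},
\[
\P\big(\zeta_x>2\varepsilon\ \big|\ \sigma|_{U^c},\sigma'|_{U^c}\big)\le4|U|e^{-c/a}.
\]
By Lemma \ref{lem:corr}(c), every $z\in U$ satisfies
\[
g_z\le Z:=\sum_{y\in U}\big(f_y+2\beta(AG_{D\setminus U}f)_y\big)\le\sum_{y\in U}(f_y+2\beta w_y).
\]
Thus $f_x+w_x\le3Z$, and $Z$ depends only on the spins outside $U$. It follows that
\[
\E\big[\zeta_x(f_x+w_x)^2\big]\le2\varepsilon\,\E(f_x+w_x)^2+C|U|^2e^{-c/a}\sum_{y\in U}\E(f_y+w_y)^2.
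\]
Sum over $x$ and use \eqref{eq:entropy}. Since $\varepsilon$ is arbitrary, \eqref{eq:weighted} follows.

\emph{Step 2: the randomness of $D$ averages out.} Let $\xi_x:=\sigma_x\sigma_x'=1-2\cdot\vo_D(x)$. We show that
\begin{equation}\label{eq:homog}
\E\|A(\xi w)\|^2=\sum_{x,y}(A^2)_{xy}\,\E[\xi_x\xi_yw_xw_y]=o(\cG).
\end{equation}
The diagonal terms contribute $O(a\cG)$. Let $x\ne y$ be within distance $2$, and put $\widehat w:=AG_{D\setminus\{x\}}f\le w$. The product $\xi_y\widehat w_x\widehat w_y$ does not depend on $(\sigma_x,\sigma'_x)$. Averaging over these two spins replaces $\xi_x$ by $\tanh(\beta m_x)\tanh(\beta m_x')$. Therefore
\[
\big|\E[\xi_x\xi_y\widehat w_x\widehat w_y]\big|\lesssim\E\big[\min(\zeta_x,\zeta_y)\,w_xw_y\big].
\]
For $z\in\{x,y\}$, Lemma \ref{lem:corr}(b) gives
\[
0\le w_z-\widehat w_z\le(AG_D)(z,x)\,g_x=\E[(Aq)_zq_x\mid D]\,g_x\le\E[\min(\zeta_x,\zeta_y)\mid D]\,g_x.
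\]
The vectors $g$ and $w$ are functions of $D$, and $g\le f+2\beta w$ by Lemma \ref{lem:corr}(a). Combining these bounds,
\[
\big|\E[\xi_x\xi_yw_xw_y]\big|\lesssim\E\big[\zeta_x(f_x+w_x)^2+\zeta_yw_y^2\big].
\]
Since $A^2$ has bounded row sums, \eqref{eq:homog} follows from \eqref{eq:weighted}.

\emph{Step 3: the spectral gap.} Lemma \ref{lem:corr}(a), applied on $D$, gives
\[
g=\vo_D(f+2\beta w)-e,\qquad0\le e_x\lesssim\E[(Aq)_x^2\mid D]\,(f_x+w_x).
\]
By \eqref{eq:weighted} we have $\E\|e\|^2=o(\cG)$. Applying $A$ gives
\[
(I-\beta A)w=A(\vo_Df)-\beta A(\xi w)-Ae.
\]
Hence $\E\|(I-\tA)w\|^2\lesssim\|Af\|^2+o(\cG)$. Now $A_\perp g=(w-\Pi w)+\Pi(A-\tA)g$, so Lemma \ref{lem:matrix}(a) gives the first bound in \eqref{eq:claim}. Finally, $0\le g\le f+2\beta(A_\perp g+\Pi g)$ gives $\cG\lesssim\|f\|^2+\E\|\Pi g\|^2+o(\cG)$. This is the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:field}]
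By symmetry take $\lambda\ge0$, and let $h:=\lambda N^{-3/4}$. Put $\mathcal V(U):=\sum_{x,y}G^U(x,y)$. By Lemma \ref{lem:corr}(d),
\begin{equation}\label{eq:dilute}
N^{3/2}\big(u-V_N(\lambda)\big)=\E\big[\mathcal V(\emptyset)-\mathcal V(\cK)\big].
\end{equation}
GHS gives $M_z\le h\chi_z$. By Lemmas \ref{lem:corr}(b) and \ref{lem:chi}(a), the right side of \eqref{eq:dilute} is at most $h^2\sum_z\chi_z^4=(1+o(1))h^2N\oc^4$. Since
\begin{equation}\label{eq:scales}
h^2N\oc^4=N^{3/2}\lambda^2u^4,\qquad h^4N\oc^7=N^{3/2}\lambda^4u^7,
\end{equation}
this proves the upper bound.

For the lower bound, delete the sites of $\cK$ one at a time. Let $U'=U\cup\{z\}\subset\cK$ with $z\notin U$. Write $\langle\cdot\rangle$ for the zero-field expectation with $U'$ deleted, $S'$ for the total spin in that model, and $\ell:=\beta\sum_{y\notin U'}A_{zy}\sigma_y$. Drop from $\mathcal V(U)$ the non-negative terms involving $z$, and sum out $\sigma_z$. This gives
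\[
\mathcal V(U)-\mathcal V(U')\ge\frac{\langle S'^2\cosh\ell\rangle-\langle S'^2\rangle\langle\cosh\ell\rangle}{\langle\cosh\ell\rangle}\ge\frac{e^{-v_z}}2\big(\langle S'^2\ell^2\rangle-\langle S'^2\rangle\langle\ell^2\rangle\big).
\]
In the second step we applied Griffiths' inequality to each term of the series for $\cosh$, and the Gaussian inequality to the denominator. By the tree bound, half of the last covariance is at least
\[
\langle S'\ell\rangle^2-\beta^2\sum_y\Gamma(z,y)^2\chi_y^2.
\]
By Lemma \ref{lem:corr}(b), the non-negative number $\beta^{-1}\langle S'\ell\rangle$ is at least $(A\chi)_z-\sum_{y\in\cK}\Gamma(z,y)\chi_y$. Summing over the deleted sites, we get
\begin{equation}\label{eq:lower}
\frac{\mathcal V(\emptyset)-\mathcal V(\cK)}{\beta^2}\ge\sum_{z\in\cK}\Big[(1-v_z)(A\chi)_z^2-\sum_y\Gamma(z,y)^2\psi_y^2-2\psi_z\sum_{y\in\cK}\Gamma(z,y)\psi_y\Big].
\end{equation}

We also need a lower bound on $\P(z\in\cK)$. Parts (b) and (d) of Lemma \ref{lem:corr} give $\partial_hM_z\ge\chi_z-h^2(G\chi^3)_z$. Integrating and squaring,
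\[
M_z^2\ge h^2\chi_z^2-2h^4\chi_z(G\chi^3)_z.
\]
Take expectations in \eqref{eq:lower}, using Lemma \ref{lem:corr}(d), Lemma \ref{lem:chi}(a) and \eqref{eq:v}. The result is
\[
\E\big[\mathcal V(\emptyset)-\mathcal V(\cK)\big]\ge(1-o(1))h^2N\oc^4-C(h^4T_1+h^2T_2),
\]
where
\[
T_1:=\sum_{z,y}\psi_z^3\,(G+\Gamma)(z,y)\,\psi_y^3,\qquad T_2:=\sum_{z,y}\psi_z^2\,\Gamma(z,y)\,(G+\Gamma)(z,y)\,\psi_y^2.
\]

To bound these sums, use $2\psi_z^k\psi_y^k\le\psi_z^{2k}+\psi_y^{2k}$, and note that $|\psi|_p\le3\oc$ by Lemma \ref{lem:chi}(a). The row and column sums of $G+\Gamma$ at $z$ are at most $3\psi_z$. Hence $T_1\le CN\oc^7$. For $T_2$, use $G\le I+\beta\Gamma$, the bound $\Gamma(z,z)\le\sqrt{v_z}$, and \eqref{eq:rows} with $p=2$:
\[
T_2\le C\sum_z\psi_z^4\big(\sqrt{v_z}+a+\psi_z^2/N\big)\le N\oc^4\big(Cu^2+o(1)\big).
\]
These constants depend only on $\gamma$. The lower bound now follows from \eqref{eq:dilute} and \eqref{eq:scales}.
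\end{proof}

\section{Supplementary lemmas and proofs}\label{sec:supp}

\subsection{Proof of Lemma \ref{lem:local}}

(a) We use \cite[Theorem 1.5]{Cha}. It states that if $(\sigma,\widetilde\sigma)$ is exchangeable, $F$ is antisymmetric, $f(\sigma)=\E[F\mid\sigma]$, and $\frac12\E[|(f(\sigma)-f(\widetilde\sigma))F|\mid\sigma]\le C_0$, then $\P(|f|>y)\le2e^{-y^2/(2C_0)}$.

Work conditionally on $\sigma|_{U^c}$, and resample the spin at a uniform site $i\in U$. Take $F=|U|\,w\cdot(\sigma-\widetilde\sigma)$, so that $f=w\cdot\eta$. Changing the spin at $i$ changes $f$ by at most $2|w_i|+2\beta(A|w|)_i$. So we may take $C_0=2(1+\beta(1+\rho))\|w\|^2$.

(b) Let $I_0:=[c_0,2]$ if $t>0$, and $I_0:=[-2,2]$ otherwise. The iterates of $\phi$ (or of $\tanh$, when $\beta\to1$) converge to $t$ uniformly on $I_0$. Choose $r$ so that the $r$th iterate is within $\varepsilon/2$ of $t$.

Recall that $m=A\phi(m)+A\eta$. If $m\in[y_1,y_2]$ on the neighbors of $z$ and $|(A\eta)_z|\le\varepsilon'$, then
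\[
\phi(y_1)-\varepsilon'-\rho\le m_z\le\phi(y_2)+\varepsilon'+\rho.
\]
Start from $m\in I_0$ on the ball of radius $r$ around $x$, and apply this bound $r$ times on shrinking balls. The claim follows for small $\varepsilon'$. \qed

\subsection{Proof of Lemma \ref{lem:matrix}}

Let $P:=(I+\tA)/2$. The operator $P^n-\Pi$ has norm at most $(1-\gamma/2)^n$ on $\ell^2$, and at most $2$ on $\ell^\infty$. By the Riesz--Thorin theorem, its norm on $\ell^p$ is at most $2(1-\gamma/2)^{2n/p}$.

(a) This follows from $f-\Pi f=\frac12\sum_{n\ge0}(P^n-\Pi)(I-\tA)f$.

(b) Put $f':=f+(\beta A-\tA)g$. Then $g\le f'/2+Pg$, and hence $g\le\frac12\sum_{k<n}P^kf'+P^ng$. Choose $n=n(\gamma,p)$ so that $P^n-\Pi$ has norm at most $1/4$ on $\ell^p$. Then
\[
\|g\|_p\le n\|f\|_p+\big(\tfrac14+o(1)\big)\|g\|_p+\|\Pi g\|_p,
\]
which gives the claim.

(c) Let $g:=\tA f\ge0$. Then
\[
4\|g\|^2=(f+g)^\top\tA(f+g)-(f-g)^\top\tA(f-g)\le(1-\gamma)\|f+g\|^2+4\|\Pi f\|^2+\|f-g\|^2.
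\]
Since $\|f+g\|\ge\|f\|$, this gives $\|g\|^2\le(1-\gamma/2)\|f\|^2+2\|f\|_1^2/N$. Now use $0\le Af\le(1+\rho)g$. \qed

\subsection{Proof of Lemma \ref{lem:corr}}

(a) The identity follows by averaging over $\sigma_x$ given the other spins. Both $y-\tanh y$ and $y^3/3-y+\tanh y$ are increasing. By FKG and the Gaussian inequality,
\[
0\le\E[(\ell_x-\tanh\ell_x)\sigma_y]\le\tfrac13\E[\ell_x^3\sigma_y]\le\E[\ell_x^2]\,(JG)(x,y).
\]

(b) The lower bound is Griffiths' inequality. Conditioning on $\sigma_z=1$ deletes $z$ and adds non-negative fields. So GHS gives
\[
G(x,y)-G(x,z)G(z,y)=\Cov(\sigma_x,\sigma_y\mid\sigma_z=1)\le G^{\{z\}}(x,y).
\]
Now delete the sites of $U$ one at a time.

(c) By FKG, $G(x,y)=\E[\sigma_y\mid\sigma_x=1]\le\E[\sigma_y\mid\sigma\equiv1\text{ on }U]$. The right side is the mean of $\sigma_y$ with $U$ deleted, in the field $J\vo_U$. By GHS it is at most its linearization at zero field, which is the stated bound.

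(d) We use random currents \cite{Aiz,ABF}. Join a ghost vertex $\mathfrak g$ to every site, with coupling $h$. A current $\mathbf n$ assigns a non-negative integer to each edge. Its weight is $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$, and its sources are the vertices of odd degree. Write $[U,V;F]$ for the weighted sum of $F(\mathbf n_1+\mathbf n_2)$ over pairs of currents with source sets $U$ and $V$, normalized so that $[\emptyset,\emptyset;1]=1$. With $\sigma_{\mathfrak g}=1$, we have $[U,V;1]=\E_h\sigma_U\,\E_h\sigma_V$. The switching lemma states that
\[
[U,\{x,y\};F]=[U\triangle\{x,y\},\emptyset;F\,\vo_{x\leftrightarrow y}],
\]
where connections are in the support of $\mathbf n_1+\mathbf n_2$.

Let $\cK$ be the set of sites connected to $\mathfrak g$, under the probability measure $[\emptyset,\emptyset;\cdot\,]$. Switching gives $\P(x\in\cK)=M_x^2$, which also settles the case $x=y$ of the other two claims. For $x\ne y$ it gives $\P(x\leftrightarrow y)=(\E_h\sigma_x\sigma_y)^2$, and
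\begin{align*}
\Cov_h(\sigma_x,\sigma_y)&=[\{x,y\},\emptyset;\vo_{x\notin\cK}]=\E G^\cK(x,y),\\
\P(x\leftrightarrow y,\ x\notin\cK)&=[\{x,y\},\{x,y\};\vo_{x\notin\cK}]=\E\big[G^\cK(x,y)^2\big].
\end{align*}
In each line the second equality comes from fixing $\cK$: the currents on the remaining sites are then those of the zero-field model with $\cK$ deleted. By Jensen's inequality and GHS,
\[
\P(x,y\in\cK)\le(\E_h\sigma_x\sigma_y)^2-\Cov_h(\sigma_x,\sigma_y)^2\le M_x^2M_y^2+2M_xM_yG(x,y).
\]
This completes the proof. \qed

\end{document}
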